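# Dynamic Allocation of Attention with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent divides a unit of attention among Poisson news sources, each able to prove one state, and chooses when to stop and what to do. Che and Mierendorff (2019) solved this problem for two states. We solve it for $n$ states and any finite action set $A$, allowing unequal arrival rates, a flow cost, and discounting. Sources are opened in the order of one index and dropped permanently in the order of another, and a single multiplier determines all switching dates. Unless it is optimal to search until news arrives, some source is never consulted. If no decision is worse than never deciding, an optimum belongs to an explicit list of at most $n|A|+1$ strategies. The method also applies to the choice among many independent projects.

## 1 Introduction

In medicine, a differential diagnosis is the list of conditions that could explain a patient's symptoms. A physician working through the list must decide which condition to test for, when to move on, and when to treat without proof. Investigators and researchers face the same choices. This paper gives their optimal solution when evidence is conclusive and arrives at random times.

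The benchmark model is due to Che and Mierendorff (2019, CM19). Each state has a news source that can prove it, at a rate proportional to the attention the source receives. With two states, the belief is a number, and CM19 solve the Bellman equation. Mayskaya (2024) adds a third state that no source can prove, but keeps two sources. To our knowledge, the problem has remained unsolved for three or more sources. The Bellman equation then becomes a free-boundary problem on a simplex, and the states compete both for attention and for influence over the final decision.

We approach the problem with an idea from Hu, Li, and Tan (2021, HLT), who study echo chambers in a static attention game. They first fix the decision a player intends to make if no message arrives. The attention problem is then convex, and the multiplier on the attention constraint determines which sources the player uses. We fix both the intended decision, which we call the *fallback*, and the *deadline* at which it is taken. There is now an attention constraint at every date, but we show that one multiplier still determines the whole path.

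Theorem 1 describes all optimal strategies. Each source has a *yield*, which measures how much delay it can save, and a *stake*, which measures how badly the fallback performs in its state. The agent attends to the sources with the highest current yields and drops each one when its yield reaches a source-specific floor. The floors solve a triangular system of scalar equations. One further equation governs stopping.

The stopping equation can have many solutions, and Theorem 2 selects among them. Part A shows that an agent who strictly prefers to set a deadline never consults every source. Part B shows that, if no decision is worse than never deciding, at most $n-1$ positive finite deadlines per action need to be compared. The condition holds whenever there is no discounting or payoffs are nonnegative. An example with $n-1$ locally optimal deadlines shows that no local test can shorten the list.

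The main technical step is to view the floor as a function of the stake. This function solves a differential equation that preserves both order and convexity in the logarithm of the multiplier. Order gives Part A, and convexity gives Part B. Section 5 applies the approach to independent projects, and Section 6 discusses earlier work.

## 2 Model

### 2.1 Setup

The state is $i\in\{1,\dots,n\}$ with probability $p_i>0$. Time is continuous. At each date the agent gives attention $\alpha_i(t)\ge0$ to source $i$, where $\sum_i\alpha_i(t)=1$. In state $i$, source $i$ sends news at rate $\lambda_i\alpha_i(t)$, and the other sources are silent. We allow $\lambda_i=0$, but at least one rate is positive.

Until she stops, the agent pays a flow cost $c\ge0$. She discounts at rate $r\ge0$. If she stops without news and takes action $a$ from a finite set $A$, she receives $u_i(a)$ in state $i$. If she stops after news from source $i$, she receives $U_i\ge\max_a u_i(a)$. We assume that
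$$k_i:=c+rU_i>0\quad\text{for all } i,$$
so she stops as soon as news arrives.

A strategy therefore consists of a measurable attention path $\alpha$, a deadline $T\in[0,\infty]$, and a fallback $a$, all of which apply while there is no news. Randomizing over strategies cannot help. We identify attention paths that agree almost everywhere.

### 2.2 Illustrative examples

**Example 1.** The states are diseases, the sources are tests, and the actions are treatments. A confirmed disease receives its best treatment, so $U_i=\max_a u_i(a)$. With $n=2$, this is the model of CM19.

**Example 2.** An object lies in one of $n$ locations and is worth $U_i$ if found in location $i$. The only action is to give up and receive zero. With $r=0$, this is a continuous-effort version of the search-and-stop problem of Ross (1969).

## 3 Preliminaries

### 3.1 The agent's problem

Let $x_i(t)=\int_0^t\alpha_i$ denote cumulative attention. In state $i$, no news arrives by $t\le T$ with probability $e^{-\lambda_ix_i(t)}$. If the agent stops at date $D$, her payoff is $U_i-k_i\int_0^De^{-rt}dt$, less $e^{-rT}(U_i-u_i(a))$ if she stops uninformed. Her expected payoff is thus $\sum_ip_iU_i-L$, where
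$$L=\sum_ip_ik_i\left[\int_0^Te^{-rt-\lambda_ix_i(t)}\,dt+\theta_i\,e^{-rT-\lambda_ix_i(T)}\right],\qquad \theta_i:=\frac{U_i-u_i(a)}{k_i}\ge0. \tag{1}$$
The last term in brackets is absent if $T=\infty$. The agent minimizes the loss $L$.

Write $J_a(T)$ for the infimum of $L$ given fallback $a$ and finite deadline $T$, and $J_\infty$ for the infimum given $T=\infty$.

### 3.2 Concepts and notation

**Definition 1.** The *stake* of source $i$ is $\theta_i$. Its *initial yield* is $y_i:=\lambda_ip_ik_i$, and its *yield* at date $t$ is $y_i(t):=y_ie^{-\lambda_ix_i(t)}$.

Stakes depend on the fallback, whereas initial yields do not. Below, $f^+=\max\{f,0\}$, and an expression $\lambda_i^{-1}\log^+(\cdot)$ is read as zero when $\lambda_i=0$.

**Definition 2.** Given *floors* $m_1,\dots,m_n\ge0$ and a *level* $z>0$, let
$$x_i[z]:=\frac1{\lambda_i}\log^+\frac{y_i}{\max\{z,m_i\}},\qquad X_i:=\frac1{\lambda_i}\log^+\frac{y_i}{m_i}.$$
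The *floor policy* has deadline $T=\sum_iX_i$. For $t<T$ it sets $x_i(t)=x_i[z(t)]$, where $z(t):=\sup\{z:\sum_ix_i[z]>t\}$. *Exhaustive search* is the floor policy with all floors zero.

Under a floor policy the level falls over time, possibly by jumps, and
$$y_i(t)=\min\{y_i,\max\{z(t),m_i\}\},\qquad y_i(T)=\min\{y_i,m_i\}. \tag{2}$$
At all but finitely many dates, attention is shared in proportion to $1/\lambda_i$ among the *active* sources, those with $m_i<z(t)<y_i$. Source $i$ is *consulted* at some date if and only if $m_i<y_i$.

**Definition 3.** Let $g(t):=(e^{rt}-1)/r$, with $g(t)=t$ if $r=0$. Given positive floors, define
$$\tau(z):=\sum_j\frac1{\lambda_j}\log^+\frac{\min\{z,y_j\}}{m_j},\qquad \Phi(m):=\int_0^mg(\tau(z))\,dz.$$

Since $\tau(z)=T-\sum_jx_j[z]$, the level is below $z$ during the last $\tau(z)$ units of time. Fubini's theorem gives
$$\Phi(m)=\int_0^Te^{r(T-t)}\,(m-z(t))^+\,dt. \tag{3}$$

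## 4 Results

### 4.1 Preliminary lemmas

Fix a fallback $a$, label the states so that $\theta_1\ge\dots\ge\theta_n$, and let $\bar\nu_a:=\max_i\theta_iy_i$. This subsection assumes $\bar\nu_a>0$. For a multiplier $\nu\in(0,\bar\nu_a)$, consider the equations
$$\theta_im_i+\Phi(m_i)=\nu,\qquad i=1,\dots,n. \tag{4}$$
The left-hand side values one more unit of attention to source $i$ at its floor. Its first term is the reduction in the cost of a wrong decision. By (3), its second term is the delay saved relative to the sources that would otherwise receive the attention.

**Lemma 1.** *System (4) can be solved recursively, computing $m_i$ from the $i$th equation with only the sources $j<i$ included in $\Phi$. The resulting floors satisfy $0<m_1\le\dots\le m_n<\infty$ and are continuous in $\nu$. The associated deadline $T_a(\nu)$ is positive, tends to $0$ as $\nu\uparrow\bar\nu_a$, and tends to $\infty$ as $\nu\downarrow0$.*

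Denote these floors by $m_i(\nu)$. Let $P(a,\nu)$ be the strategy that follows their floor policy and has fallback $a$. The next lemma says that floors with lower stakes respond more strongly to the multiplier.

**Lemma 2.** *If $0<\nu<\tilde\nu<\bar\nu_a$, then*
$$\frac{\tilde\nu}{\nu}=\frac{m_1(\tilde\nu)}{m_1(\nu)}\le\frac{m_2(\tilde\nu)}{m_2(\nu)}\le\dots\le\frac{m_n(\tilde\nu)}{m_n(\nu)}.$$
*Hence $T_a$ is a decreasing bijection from $(0,\bar\nu_a)$ onto $(0,\infty)$, and the set of consulted sources grows with the deadline.*

The third lemma solves the problem for every fixed deadline.

**Lemma 3.** *Among strategies with fallback $a$ and deadline $T_a(\nu)$, the strategy $P(a,\nu)$ uniquely minimizes the loss.*

### 4.2 Optimal attention

Define the *net cost of waiting* at the end of $P(a,\nu)$ as
$$G_a(\nu):=\sum_ip_ie^{-\lambda_iX_i}\big(c+ru_i(a)\big)-\nu. \tag{5}$$
The sum is the cost of postponing the fallback, and $\nu$ is the value of the attention gained by doing so.

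**Theorem 1.** *An optimal strategy exists, and every optimal strategy takes one of the following forms:*

1. *immediate action;*
2. *exhaustive search;*
3. *$P(a,\nu)$, for some action $a$ and some $\nu\in(0,\bar\nu_a)$ with $G_a(\nu)=0$.*

The theorem holds at every prior and needs no restriction on payoffs beyond those in Section 2.1. Under the third form, each consulted source is active during a single interval. The intervals begin in decreasing order of initial yield and end in increasing order of stake. Early attention therefore goes where news is likely to save the most delay, and late attention goes where the fallback is most vulnerable.

### 4.3 Optimal stopping

A *regime* of action $a$ is a maximal interval of multipliers on which $P(a,\nu)$ consults the same set of sources. It is *proper* if this set omits some source. By Lemma 2 the sets are nested, so each action has at most $n-1$ proper regimes.

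For each proper regime, take the smallest $\nu\in(0,\bar\nu_a)$ in its closure such that $G_a(\nu)\le0$. If this smallest value exists, call $P(a,\nu)$ the regime's *candidate*.

**Theorem 2.**

*(Part A) If exhaustive search is not optimal, then every optimal strategy leaves some source unconsulted.*

*(Part B) Suppose that*
$$c+ru_i(a)\ge0\quad\text{for all } i \text{ and } a. \tag{6}$$
*Then $G_a(\nu)/\nu$ is convex in $\log\nu$ on each regime. Some optimal strategy is an immediate action, a candidate, or exhaustive search. There are at most $n|A|+1$ such strategies.*

Condition (6) says that no decision pays less than $-c/r$, the value of waiting forever. Under it, each candidate is found by a convex search in one variable. Without it, Theorem 1 and Part A still apply, but we do not bound the number of roots of $G_a$ that must be compared.

With two states, Part A says that a search with a deadline uses a single source, unless exhaustive search is also optimal. This is CM19's own-biased learning, and exhaustive search is their opposite-biased learning. With two actions as well, the bound in Part B is five, matching their five belief regions. With three states, the two kinds of learning can follow one another.

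**Example 3.** Let $n=3$, $r=0$, and $c=\lambda_i=1$. The agent guesses the state and earns $w=1+1.01\rho\approx8.538$ if correct and zero otherwise, where $\rho=e^{2.01}$. The prior is proportional to $(200,200,1)$, and we use these weights in place of $p$.

With fallback 1, sources 2 and 3 have floor $m=\nu/w$. For $1\le m<200$, source 3 is unconsulted. Since $w=\rho\log\rho-\rho+1$, equation (4) gives $\min\{m_1,200\}=\min\{\rho m,200\}$. Thus
$$G_1=\min\{\rho m,200\}+m+1-wm,$$
which is negative for $\rho m>100$ and positive for $\rho m<100$. For $m<1$, all sources are consulted. Fallback 2 is symmetric.

With fallback 3, sources 1 and 2 have floor $m=\nu/w$. Since $2(6\log6-5)>w$, source 3 is unconsulted only if $m>1/6$. In that case $G_3=2m+1-wm<0$.

Waiting is initially worthwhile under every fallback (Lemma 4 below). It remains to compare the root $\rho m=100$ with exhaustive search. The two coincide until the level reaches 100, and their remaining losses are, respectively,
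$$101(2.01)+\Big(100-\frac{100}\rho\Big)+w\Big(1+\frac{100}\rho\Big)\approx412.55\qquad\text{and}\qquad 396+2\log100+9\approx414.21.$$
Up to swapping states 1 and 2, the optimum is therefore unique. The agent splits attention between sources 1 and 2 for $2\log2$ units of time, attends only to source 2 for $2.01$ units, and then guesses state 1. She never consults source 3.

**Example 4.** This example has $n-1$ locally optimal deadlines. Let $r=0$ and $c=1$, with a single action paying zero. For $j<n$, let $p_j=2^{-j}$, $\lambda_j=\varepsilon^j$, and $U_j=\frac52\varepsilon^{-j}$. Let $p_n=2^{-(n-1)}$ and $\lambda_n=U_n=0$. For small $\varepsilon$, the recursion in Lemma 1 runs from source $n-1$ down to source 1.

Fix $j<n$ and $\nu=\kappa2^{-j}$ with $\kappa\in\{3/2,2\}$. The sources $l>j$ are unconsulted, and their states have total probability $2^{-j}$. Source $j$ has $p_je^{-\lambda_jX_j}=2\nu/5$ and $X_j=\varepsilon^{-j}\log\frac{5}{2\kappa}$. For $l<j$, we have $\nu\ge\Phi(m_l)\ge(m_l-y_j)X_j$, so $p_le^{-\lambda_lX_l}\le m_l/\lambda_l=O(\varepsilon)$. Hence
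$$G_a(\nu)=2^{-j}(1-3\kappa/5)+O(\varepsilon).$$
For small $\varepsilon$, this is negative at $\kappa=2$ and positive at $\kappa=3/2$. By Lemma 4, $J_a$ has a local minimum between the two corresponding deadlines. These $n-1$ intervals are disjoint.

### 4.4 Empirical implications

Theorem 1 restricts attention data even when beliefs are unobserved. An agent never returns to a source she has dropped. Given her fallback, the order in which she drops the sources she consults depends only on payoffs and waiting costs, and not on the prior or the arrival rates. In Example 1, tests that could only confirm the fallback treatment have zero stake, so they are the first to be abandoned.

### 4.5 Proof sketch for Theorem 1

For a fixed fallback and deadline, (1) is convex in attention. System (4) ensures that the active sources have the highest marginal value at every date, which gives Lemma 3. The remaining choice is the deadline.

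**Lemma 4.** *$J_a$ is Lipschitz on $[0,\infty)$. If $\bar\nu_a>0$, it is continuously differentiable on $(0,\infty)$, with $J_a'(T)=e^{-rT}G_a(\nu)$ at $T=T_a(\nu)$.*

An optimal deadline is thus zero, infinite, or given by a root of $G_a$. Appendix A gives the full proof.

### 4.6 Proof sketch for Theorem 2

When all sources are consulted, $G_a$ is a linear combination of $\nu,m_1,\dots,m_n$ whose negative coefficients come first. Lemma 2 then implies that once waiting is worthwhile, it remains so. This gives Part A. Part B rests on the next lemma.

**Lemma 5.** *Under (6), each $\log m_i(\nu)$ is convex in $\log\nu$ on every regime.*

Within a regime, the deadlines at which waiting is worthwhile therefore form an interval, and only its far end needs to be considered. Appendix B gives the full proof.

## 5 Extension: independent projects

Nikandrova and Pancs (2018) study Poisson learning about two independent projects. We allow any number $n\ge2$. Project $i$ is good with probability $p_i\in(0,1)$, independently of the others. A good project generates news at rate $\lambda_i\alpha_i(t)$, where $\lambda_i>0$, and a bad one is silent. The agent selects one project and earns one if it is good and zero otherwise. Assume $c>0$.

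Let $S_i(x)=1-p_i+p_ie^{-\lambda_ix}$. The probability of no news is $S(t)=\prod_iS_i(x_i(t))$, which has the form of HLT's disruption probability. With fallback project $a$, one minus the expected payoff is
$$(c+r)\int_0^Te^{-rt}S(t)\,dt+e^{-rT}(1-p_a)\prod_{i\ne a}S_i(x_i(T)). \tag{7}$$

Redefine the yield of project $i$ as $-(\log S_i)'=\lambda_i\pi_i$, where $\pi_i$ is the current probability that the project is good. The yield decreases strictly to zero with attention. Define floor policies as before, with $x_i[z]$ the least attention that brings the yield to $\max\{z,m_i\}$ or below.

**Proposition 1.** *Some optimal strategy is a floor policy in which the fallback $a$ has a floor $m\in(0,\lambda_ap_a]$, and every other project has the floor*
$$\frac{c+r}{1-m/\lambda_a}-r.$$

The problem thus reduces to $n$ minimizations in one variable. We do not prove an analog of Theorem 2 for this model.

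## 6 Related literature

**Poisson attention.** The closest papers are CM19 and Mayskaya (2024). CM19 also treat unequal rates and additional actions, with two states. In Mayskaya's model, a phase guided by beliefs precedes a phase guided by payoffs. Theorem 1 extends this pattern to any number of sources, and Example 3 shows that it arises even when every state can be proved.

From HLT we take the conditioning on the no-news decision and the use of one multiplier to generate nested sets of sources. Their extensions include a static model with many states and a two-period model with two states. They do not study optimal stopping with many states.

**Search theory.** Exhaustive search is the classical allocation of Koopman (1957); see Stone (1975). Conditioning on the final guess also appears in the fixed-budget whereabouts search of Tognetti (1968) and Kadane (1971). Chew (1967) and Ross (1969) introduce stopping. With discrete looks and unequal rewards, Ross shows that a location with the best index is either searched next or never searched again. This anticipates the form of a floor policy, but does not say which locations to abandon or when. System (4) and Theorem 2 answer those questions for continuous effort.

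**Other learning technologies.** Fudenberg, Strack, and Strzalecki (2018) and Ke and Villas-Boas (2019) study Brownian learning, with a focus on two alternatives. Liang, Mu, and Syrgkanis (2022) handle many Gaussian sources, under conditions that make optimal attention independent of the decision problem. In our model, attention depends on that problem through the stakes. Zhong (2022) lets the agent design her signal process freely, whereas our agent chooses among given sources.

## Appendix A. Proof of Theorem 1

**Proof of Lemma 1.** Let $\Phi_i$ denote $\Phi$ computed from the sources $j<i$. The map $m\mapsto\theta_im+\Phi_i(m)$ is convex, nondecreasing, and zero at zero. Unless it is identically zero, it crosses $\nu$ at a unique point $m_i$.

The map is nonzero if $\theta_i>0$. Moreover, some source with a positive stake is consulted. Otherwise all such sources would have $m_i=\nu/\theta_i\ge y_i$, contradicting $\nu<\bar\nu_a$. Hence the map is also nonzero if $\theta_i=0$, and $T_a(\nu)>0$.

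Since $\Phi_{i+1}=\Phi_i$ on $[0,m_i]$ and $\theta_{i+1}\le\theta_i$, we have $m_{i+1}\ge m_i$. It follows that $\Phi=\Phi_i$ on $[0,m_i]$, so (4) holds. Continuity follows by induction, because each map is jointly continuous in $(m,\nu)$ and crosses $\nu$ strictly.

For positive stakes, the recursion is defined and continuous at every $\nu>0$. At $\nu=\bar\nu_a$ it gives $m_i=\bar\nu_a/\theta_i\ge y_i$. The total attention $T^+$ to these sources therefore vanishes as $\nu\uparrow\bar\nu_a$. The first source with zero stake, if any, satisfies $\nu=\Phi_i(m_i)\le m_ig(T^+)$, so its floor and all later floors diverge. Thus $T_a(\nu)\to0$.

Finally, a source with $\theta_iy_i>0$ has $m_i\le\nu/\theta_i$, so $T_a(\nu)\to\infty$ as $\nu\downarrow0$. ∎

**The floor as a function of the stake.** Fix $\nu$ and its floors. For each $\theta\in[0,\theta_1]$, the equation $\theta m+\Phi(m)=\nu$ has a unique solution $m(\theta)$, with $m(\theta_i)=m_i$. Put
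$$v(\theta):=\log m(\theta),\qquad\sigma(\theta):=\tau(m(\theta)).$$
The function $\Phi$ is continuously differentiable, and $\theta+g(\sigma(\theta))>0$ because $\nu>0$. Implicit differentiation gives
$$-v'(\theta)=\frac1{\theta+g(\sigma(\theta))},\qquad v(\theta_1)=\log\frac\nu{\theta_1},\qquad\sigma(\theta_1)=0. \tag{8}$$
In particular, $v$ is strictly decreasing. By Definition 3,
$$\sigma(\theta)=\sum_{j:\,m_j<y_j}\frac1{\lambda_j}\Big(\min\{v(\theta),\log y_j\}-v(\theta_j)\Big)^+. \tag{9}$$
So $\sigma$ is continuous and, at all but finitely many $\theta$,
$$-\sigma'(\theta)=\frac{\Lambda(\theta,v(\theta))}{\theta+g(\sigma(\theta))},\qquad\Lambda(\theta,v):=\sum_{j:\ \theta_j>\theta,\ y_j>e^v}\frac1{\lambda_j}. \tag{10}$$

**Proof of Lemma 2.** Let $(v,\sigma)$ and $(\tilde v,\tilde\sigma)$ correspond to $\nu$ and $\tilde\nu$. Let $\theta^*\ge0$ be the smallest number such that $\tilde\sigma\le\sigma$ on $[\theta^*,\theta_1]$. By (8), $\tilde v-v$ is nonincreasing on this interval. It equals $\log(\tilde\nu/\nu)>0$ at $\theta_1$, so it is positive at $\theta^*$.

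Suppose $\theta^*>0$. Then $\tilde v>v$ on some interval $[\theta^*-\varepsilon,\theta^*]$, and there $\Lambda(\theta,\tilde v)\le\Lambda(\theta,v)$. By (10), we have $-(\tilde\sigma-\sigma)'\le0$ at all but finitely many points of this interval at which $\tilde\sigma>\sigma$. Hence $\tilde\sigma-\sigma$ cannot become positive as $\theta$ falls from $\theta^*$ to $\theta^*-\varepsilon$. This contradicts the definition of $\theta^*$.

Thus $\theta^*=0$, and $\tilde v-v$ is nonincreasing on $[0,\theta_1]$. Evaluating it at $\theta_1\ge\dots\ge\theta_n$ gives the stated inequalities. Every floor is therefore strictly increasing in $\nu$, and the remaining claims follow from Lemma 1. ∎

**Proof of Lemma 3.** Let $x$ and $\alpha$ describe $P(a,\nu)$, and let $T=T_a(\nu)$. Define
$$\mu_i(t):=\int_t^Te^{-rt'}y_i(t')\,dt'+e^{-rT}\theta_iy_i(T),\qquad\mu(t):=\int_t^Te^{-rt'}z(t')\,dt'+e^{-rT}\nu.$$
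By (2), $y_i(t')-z(t')\le(m_i-z(t'))^+$ and $y_i(T)\le m_i$. With (3) and (4), this gives
$$e^{rT}\big(\mu_i(t)-\mu(t)\big)\le\int_t^Te^{r(T-t')}(m_i-z(t'))^+dt'+\theta_im_i-\nu\le\Phi(m_i)+\theta_im_i-\nu=0.$$
If source $i$ is active at $t$, the level is below $y_i$ after $t$ and above $m_i$ before $t$. Both inequalities are then equalities. Hence $\sum_i\alpha_i\mu_i=\mu\ge\sum_i\tilde\alpha_i\mu_i$ almost everywhere, for any other attention path $\tilde\alpha$.

Let $\tilde x$ be the cumulative attention of $\tilde\alpha$. By convexity,
$$p_ik_i\big(e^{-\lambda_i\tilde x_i(t)}-e^{-\lambda_ix_i(t)}\big)\ge y_i(t)\big(x_i(t)-\tilde x_i(t)\big). \tag{11}$$
Substituting into (1) and changing the order of integration gives
$$L(\tilde\alpha)-L(\alpha)\ge\int_0^T\sum_i\mu_i(t)\big(\alpha_i(t)-\tilde\alpha_i(t)\big)\,dt\ge0.$$
By strict convexity and continuity, equality requires $\tilde x_i=x_i$ for every $i$ with $\lambda_i>0$. These sources use all the attention under $x$, so $\tilde x=x$. ∎

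**Proof of Lemma 4.** Fix an attention path on $[0,\infty)$. For almost every $T$, the derivative of (1) in $T$ is
$$e^{-rT}\Big[\sum_ip_ik_i(1-r\theta_i)e^{-\lambda_ix_i(T)}-\sum_i\alpha_i(T)\,\theta_i\,y_i(T)\Big]. \tag{12}$$
This is bounded uniformly over paths, so $J_a$ is Lipschitz.

Now let $T=T_a(\nu)$, and extend $P(a,\nu)$ beyond $T$ with its final attention shares. The sources active just before $T$ have the lowest floor among consulted sources. For them $\Phi(m_i)=0$, so $\theta_iy_i(T)=\nu$. Since $k_i(1-r\theta_i)=c+ru_i(a)$, the loss along the extended path has derivative $e^{-rT}G_a(\nu)$ at $T$.

This loss is at least $J_a$ at every deadline and equals $J_a$ at $T$, by Lemma 3. Hence $J_a'(T)=e^{-rT}G_a(\nu)$ wherever $J_a$ is differentiable. The right-hand side is continuous in $T$ by Lemmas 1 and 2. As $J_a$ is Lipschitz, the formula holds at every $T>0$. ∎

**Completing the proof.** Under exhaustive search, $y_i(t)\le z(t)$, with equality when $x_i(t)>0$. Summing (11) over $i$ shows that exhaustive search uniquely minimizes $\sum_ip_ik_ie^{-\lambda_ix_i(t)}$ at each date. It therefore attains $J_\infty$, uniquely if $J_\infty<\infty$. Since stakes are nonnegative, it also follows that
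$$\liminf_{T\to\infty}J_a(T)\ge J_\infty. \tag{13}$$

If $\bar\nu_a=0$, the terminal term of (1) does not depend on attention, so truncated exhaustive search attains $J_a(T)$. The bracket in (12) then equals a constant plus $\sum_{i:\lambda_i>0}p_ik_ie^{-\lambda_ix_i(T)}$, which is strictly decreasing. Such a $J_a$ has no minimizer in $(0,\infty)$.

Thus every value $J_a(T)$ is attained. Continuity of $J_a$, finiteness of $A$, and (13) give an optimal strategy. If its deadline is infinite, it is exhaustive search. If its deadline lies in $(0,\infty)$, then $\bar\nu_a>0$. Lemmas 2 and 3 identify it as some $P(a,\nu)$, and Lemma 4 gives $G_a(\nu)=0$. ∎

## Appendix B. Proof of Theorem 2

**Part A.** We prove a slightly stronger claim:

> If $G_a(\nu)=0$ and $m_i(\nu)\le y_i$ for all $i$, then exhaustive search is at least as good as $P(a,\nu)$.

Under this hypothesis all rates are positive, and for every $\nu'\le\nu$,
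$$G_a(\nu')=-\nu'+\sum_{i=1}^n\frac{1-r\theta_i}{\lambda_i}\,m_i(\nu').$$
Since $1-r\theta_i$ is nondecreasing in $i$, the negative terms in this expression precede the positive ones. By Lemma 2, passing from $\nu$ to $\nu'<\nu$ multiplies the terms by positive factors that are nonincreasing from left to right.

Let $\kappa$ be the factor of the last negative term. Negative terms are multiplied by at least $\kappa$, and positive terms by at most $\kappa$. Hence $G_a(\nu')\le\kappa G_a(\nu)=0$. By Lemma 4, $J_a$ is nonincreasing beyond $T_a(\nu)$, and (13) proves the claim. Part A follows from the claim and Theorem 1.

**Proof of Lemma 5.** Fix a regime with consulted set $C$. Write $s=\log\nu$, let $v(\theta;s)$ be the function in (8), and put $v_j(s)=v(\theta_j;s)$. The function $v_1(s)=s-\log\theta_1$ is affine. Suppose that $v_1,\dots,v_i$ are convex. We show that $v_{i+1}$ is convex, which is immediate if $\theta_{i+1}=\theta_i$.

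For $\theta\in(\theta_{i+1},\theta_i]$, equations (8) and (9) read $-\partial_\theta v=h_\theta(F(v,s))$, where
$$F(v,s):=\sum_{j\in C,\ j\le i}\frac{\min\{v,\log y_j\}-v_j(s)}{\lambda_j},\qquad h_\theta(\sigma):=\frac1{\theta+g(\sigma)}.$$
On the convex set $\{(v,s):v\ge v_i(s)\}$, the function $F$ is nonnegative, jointly concave, and nondecreasing in $v$. The function $h_\theta$ is decreasing on $[0,\infty)$. It is also convex, because (6) gives $r\theta\le1$ and
$$h_\theta''(\sigma)=\frac{e^{r\sigma}\,(e^{r\sigma}+1-r\theta)}{(\theta+g(\sigma))^3}>0.$$
Therefore $f_\theta:=h_\theta\circ F$ is jointly convex in $(v,s)$ and nonincreasing in $v$.

Take $s'$ and $s''$ from the regime and $\gamma\in[0,1]$. Set
$$s=\gamma s'+(1-\gamma)s'',\qquad\bar v(\theta)=\gamma v(\theta;s')+(1-\gamma)v(\theta;s'').$$
Convexity of $v_i$ gives $v(\theta_i;s)\le\bar v(\theta_i)$, and convexity of $f_\theta$ gives $-\bar v'(\theta)\ge f_\theta(\bar v(\theta),s)$. Wherever $v(\theta;s)>\bar v(\theta)$, we then have
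$$-\partial_\theta\big(v(\theta;s)-\bar v(\theta)\big)\le f_\theta(v(\theta;s),s)-f_\theta(\bar v(\theta),s)\le0.$$
So the difference cannot become positive as $\theta$ falls. By continuity, $v_{i+1}(s)\le\bar v(\theta_{i+1})$, which is the required convexity. ∎

**Part B.** On a regime with consulted set $C$,
$$\frac{G_a(e^s)}{e^s}=\sum_{i\in C}\frac{1-r\theta_i}{\lambda_i}\,e^{v_i(s)-s}+e^{-s}\sum_{i\notin C}p_ik_i(1-r\theta_i)-1.$$
The coefficients in both sums are nonnegative by (6). By Lemma 5, the expression is convex in $s$. By continuity, it remains convex on the closure of the regime in $(0,\bar\nu_a)$.

Suppose that exhaustive search is not optimal, and let $a$ be the fallback of an optimal strategy. By (13), $J_a$ has a largest minimizer $T$. If $T=0$, an immediate action is optimal. Otherwise $T=T_a(\nu)$ with $G_a(\nu)=0$.

Let $R$ be the regime containing all multipliers just below $\nu$. If $R$ were not proper, continuity would give $m_i(\nu)\le y_i$ for all $i$. The claim in Part A would then make exhaustive search optimal. So $R$ is proper.

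Suppose that some positive $\nu'<\nu$ in the closure of $R$ has $G_a(\nu')\le0$. By convexity, $G_a\le0$ on $[\nu',\nu]$. Lemma 4 then makes $T_a(\nu')>T$ another minimizer, a contradiction. Hence $P(a,\nu)$ is the candidate of $R$.

Each action contributes one immediate strategy and at most $n-1$ candidates. Adding exhaustive search gives the bound $n|A|+1$. ∎

## Appendix C. Proof of Proposition 1

**Step 1. Two floors suffice.** Take any strategy with cumulative attention $\tilde x$ and fallback $a$, choosing $a$ arbitrarily if $T=\infty$. Let $X$ and $Y$ be its total attention to $a$ and to the other projects. Choose a floor $m$ for $a$, and a common floor $w$ for the others, that produce the same totals. An infinite total corresponds to a zero floor.

Let $x$ be this floor policy, and let $z$ be its level at date $t$. Each $f_i=-\log S_i$ is concave. Its slope at $x_i(t)$ is at most the larger of $z$ and the floor of $i$, with equality if $x_i(t)>0$. Since $\sum_i\tilde x_i(t)=\sum_ix_i(t)$,
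$$\sum_i\big[f_i(\tilde x_i(t))-f_i(x_i(t))\big]\le(m-z)^+\big(\tilde x_a(t)-x_a(t)\big)+(w-z)^+\sum_{i\ne a}\big(\tilde x_i(t)-x_i(t)\big).$$
If $z<m$, then $x_a(t)=X$. If $z<w$, then $\sum_{i\ne a}x_i(t)=Y$. So the right-hand side is nonpositive, and the floor policy has a weakly lower $S(t)$ at every date. When $T<\infty$, both strategies give $a$ total attention $X$, so the last term of (7) is also weakly lower.

**Step 2. An optimum exists.** Along a floor policy, let $\beta(t)$ be the share of attention given to projects other than $a$. The derivative of (7) in the stopping date $t$ is
$$e^{-rt}S(t)\Big[c+r-\big(r+\beta(t)z(t)\big)\big(1-\pi_a(t)\big)\Big]. \tag{14}$$
This is positive once $z(t)<c$, so we may take both floors to be at least $c$. Floors above all initial yields are equivalent to one another. The floors can thus be confined to a compact set, on which the loss is continuous.

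**Step 3. The common floor.** Take an optimal floor policy. Let $\pi$ be its final belief about $a$, and let $h$ be the largest final yield among the other projects. Put
$$w^*=\frac{c+r}{1-\pi}-r>0.$$
Briefly prolonging the search on a project with yield $h$ cannot help, so the calculation in (14) gives $h\le w^*$. If $T=0$, the floor $w^*$ therefore leaves all the other projects unconsulted, as required.

If $T>0$, stopping slightly earlier cannot help either, so (14) gives $\beta(T-)z(T-)\ge w^*$. Then $\beta(T-)>0$, which implies $z(T-)=h=w$. Hence $w=w^*$.

In both cases the floor of $a$ can be taken to be $m=\lambda_a\pi$, which gives the stated formula. ∎

## References

Che, Y.-K., and K. Mierendorff (2019). Optimal dynamic allocation of attention. *American Economic Review* 109, 2993–3029.

Chew, M. C. (1967). A sequential search procedure. *Annals of Mathematical Statistics* 38, 494–502.

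Fudenberg, D., P. Strack, and T. Strzalecki (2018). Speed, accuracy, and the optimal timing of choices. *American Economic Review* 108, 3651–3684.

Hu, L., A. Li, and X. Tan (2021). Rationally inattentive echo chambers. arXiv:2104.10657, revised version.

Kadane, J. B. (1971). Optimal whereabouts search. *Operations Research* 19, 894–904.

Ke, T. T., and J. M. Villas-Boas (2019). Optimal learning before choice. *Journal of Economic Theory* 180, 383–437.

Koopman, B. O. (1957). The theory of search III: The optimum distribution of searching effort. *Operations Research* 5, 613–626.

Liang, A., X. Mu, and V. Syrgkanis (2022). Dynamically aggregating diverse information. *Econometrica* 90, 47–80.

Mayskaya, T. (2024). Following beliefs or excluding the worst? The role of unfindable state in learning. *European Economic Review* 162.

Nikandrova, A., and R. Pancs (2018). Dynamic project selection. *Theoretical Economics* 13, 115–143.

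Ross, S. M. (1969). A problem in optimal search and stop. *Operations Research* 17, 984–992.

Stone, L. D. (1975). *Theory of Optimal Search*. Academic Press.

Tognetti, K. P. (1968). An optimal strategy for a whereabouts search. *Operations Research* 16, 209–211.

Zhong, W. (2022). Optimal dynamic information acquisition. *Econometrica* 90, 1537–1582.
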